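\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Parn}{{\rm Par}_n}
\newcommand{\gb}{\overline{g}}
\newcommand{\SI}{{\rm SI}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\NLsat}{{\rm NL}\text{-}{\rm sat}(n)}

\title[Saturation for reduced Kronecker coefficients]{Proof of the Kirillov--Klyachko saturation conjecture in the Pieri case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A.~N.~Kirillov and A.~Klyachko conjectured that the reduced Kronecker coefficients have the saturation property. I.~Pak and G.~Panova found a counterexample in which one of the partitions has two rows. We prove the conjecture when one partition has a single row and the other two are arbitrary. Using J.~Min's theorem on Newell-Littlewood numbers, we also show that the reduced Kronecker coefficients are positive at every lattice point of the Newell-Littlewood cone, with no parity condition.
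\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec1}

\subsection{Background}

Write $\Parn$ for the set of partitions with at most $n$ parts, and let $\N:=\{1,2,\ldots\}$. Each of the groups
\[
\GL_r\C\ \supset\ {\rm O}_r\C\ \supset\ S_r
\]
has tensor product multiplicities that stabilize as $r\to\infty$. For $\GL_r\C$ the limits are the Littlewood-Richardson coefficients $c_{\mu,\nu}^{\lambda}$. A.~Knutson and T.~Tao \cite{KT} proved that they are \emph{saturated}: if $c_{t\mu,t\nu}^{t\lambda}>0$ for some $t\in\N$, then $c_{\mu,\nu}^{\lambda}>0$. H.~Derksen and J.~Weyman \cite{DW} extended this to semi-invariants of quivers.

For ${\rm O}_r\C$ the limits are the \textbf{Newell-Littlewood numbers}
\[
N_{\lambda,\mu,\nu}:=\sum_{\alpha,\beta,\gamma}c_{\beta,\gamma}^{\lambda}\,c_{\gamma,\alpha}^{\mu}\,c_{\alpha,\beta}^{\nu}.
\]
J.~Min proved the following conjecture of S.~Gao, G.~Orelowitz and A.~Yong \cite{GOY}.

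\begin{theorem}[{\cite[Theorem 1.2]{Min}}]\label{thm:Min}
Suppose $|\lambda|+|\mu|+|\nu|$ is even and $N_{t\lambda,t\mu,t\nu}>0$ for some $t\in\N$. Then $N_{\lambda,\mu,\nu}>0$.
\end{theorem}

Our subject is the third group. For partitions $\lambda,\mu,\nu$ of $r$, the Kronecker coefficient $g(\lambda,\mu,\nu)$ is the dimension of the $S_r$-invariants in the tensor product of the three Specht modules. For an arbitrary partition $\lambda$, put $\lambda[r]:=(r-|\lambda|,\lambda_1,\lambda_2,\ldots)$. By a theorem of F.~D.~Murnaghan \cite{Mur}, the \textbf{reduced Kronecker coefficient}
\[
\gb(\lambda,\mu,\nu):=g(\lambda[r],\mu[r],\nu[r])\qquad(r\gg0)
\]
is well defined. Kirillov \cite{Kir} and Klyachko \cite{Kly} conjectured that
\begin{equation}\label{eq:KK}
\gb(t\lambda,t\mu,t\nu)>0\text{ for some }t\in\N\quad\Rightarrow\quad\gb(\lambda,\mu,\nu)>0.
\end{equation}
Pak and Panova \cite{PP} showed that \eqref{eq:KK} fails for $\lambda=\mu=(1^8)$ and $\nu=(3,3)$. This raises the question of where it does hold.

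\subsection{Main result}

We settle the Pieri case $\nu=(k)$. By the example just quoted, a second row cannot be allowed in $\nu$.

\begin{theorem}[Pieri saturation]\label{thm:main}
For all $\lambda,\mu\in\Parn$ there are integers $0\le k_-\le k_+$ such that, for all $t\in\N$ and $k\in\Z_{\ge0}$,
\[
\gb(t\lambda,t\mu,(k))>0\quad\iff\quad tk_-\le k\le tk_+.
\]
In particular, \eqref{eq:KK} holds whenever one of $\lambda,\mu,\nu$ has at most one row.
\end{theorem}

C.~Ballantine and R.~Orellana \cite{BO} gave a tableau rule for these coefficients. When two of the three partitions have one row, E.~Briand, Orellana and M.~Rosas \cite{BOR1} computed them as piecewise quasi-polynomials. Theorem \ref{thm:main} places no restriction on $\lambda$ and $\mu$.

Our second theorem has no restriction on the number of rows of any partition. Let $\NLsat$ be the cone of rational triples $(\lambda,\mu,\nu)$ such that $N_{t\lambda,t\mu,t\nu}>0$ for some $t\in\N$. It has the full dimension $3n$, and Gao, Orelowitz, N.~Ressayre and Yong \cite{GORY} described it by Horn-type inequalities.

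\begin{theorem}\label{thm:NL}
If $(\lambda,\mu,\nu)\in(\Parn)^3$ lies in $\NLsat$, then $\gb(\lambda,\mu,\nu)>0$.
\end{theorem}

For even $|\lambda|+|\mu|+|\nu|$ this is immediate from Theorem \ref{thm:Min}. The new case is that of odd total size, where $N_{\lambda,\mu,\nu}=0$.

We record two consequences. Deciding whether a reduced Kronecker coefficient is positive is NP-hard in general \cite{IP}. In the Pieri case, saturation reduces it to linear programming, as it does for Littlewood-Richardson coefficients \cite{DM,MNS}.

\begin{corollary}\label{cor:alg}
There is a strongly polynomial algorithm that decides, given $\lambda$, $\mu$ and $k$, whether $\gb(\lambda,\mu,(k))>0$.
\end{corollary}

The other consequence concerns ordinary Kronecker coefficients. Write $\overline\lambda:=(\lambda_2,\lambda_3,\ldots)$.

\begin{corollary}\label{cor:ord}
Let $\lambda,\mu,\nu\in{\rm Par}_{n+1}$ be partitions of $r$ such that
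\begin{equation}\label{eq:stable}
(\lambda_1-\lambda_2)+(\mu_1-\mu_2)+(\nu_1-\nu_2)\ge r.
\end{equation}
Then $g(\lambda,\mu,\nu)>0$ in each of the following cases:
\begin{itemize}
\item $\nu$ has at most two rows and $g(t\lambda,t\mu,t\nu)>0$ for some $t\in\N$;
\item $(\overline\lambda,\overline\mu,\overline\nu)\in\NLsat$.
\end{itemize}
\end{corollary}

\begin{proof}
Condition \eqref{eq:stable} says that $2r\ge|\overline\lambda|+|\overline\mu|+|\overline\nu|+\lambda_2+\mu_2+\nu_2$, and it is preserved by dilation. In this range, the stability bound of \cite{BOR2} gives $g(t\lambda,t\mu,t\nu)=\gb(t\overline\lambda,t\overline\mu,t\overline\nu)$ for every $t\in\N$. Now apply Theorems \ref{thm:main} and \ref{thm:NL}.
\end{proof}

The larger problem behind \cite{Min} is the saturation conjecture of M.~Kapovich and J.~J.~Millson \cite{KM} for simply laced groups. A proof for ${\rm Spin}_{2n}\C$ is given in the recent preprint \cite{OAI}. We were not able to prove that conjecture, and this paper contains no result on its exceptional types.

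\subsection{Overview}

In Section \ref{sec2}, we express $\gb(\lambda,\mu,(k))$ as the dimension of the degree $k$ part of a space of quiver semi-invariants. The theorem of Derksen and Weyman does not apply directly, because this degree is not determined by weights at the vertices.

In Section \ref{sec3}, we show that the lowest and highest degrees scale linearly under dilation.

In Section \ref{sec4}, we show that no degree between them is missing, and we deduce Theorem \ref{thm:main} and Corollary \ref{cor:alg}.

In Section \ref{sec5}, we prove Theorem \ref{thm:NL} by adjoining three long rows that change the parity.

\section{A quiver for the Pieri case}\label{sec2}

In this section, we state the two known results on which the proof of Theorem \ref{thm:main} rests, and we construct the quiver.

\subsection{Littlewood's formula}

Let $S_\lambda$ denote the Schur functor. The following is D.~E.~Littlewood's formula \cite{Lit}, in the form given by M.~Brion \cite[Section 3.4]{Bri}.

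\begin{theorem}\label{thm:Lit}
Let $U,V,W$ be complex vector spaces whose dimensions are at least the lengths of $\lambda,\mu,\nu$, respectively. Then $\gb(\lambda,\mu,\nu)$ is the multiplicity of $S_\lambda U\otimes S_\mu V\otimes S_\nu W$ in
\[
\Sym\bigl((U\otimes V)\oplus(U\otimes W)\oplus(V\otimes W)\oplus(U\otimes V\otimes W)\bigr).
\]
\end{theorem}

Fix $\lambda,\mu\in\Parn$ and take $U=V=\C^n$. For $m\in\Z$, let $H_m$ be the multiplicity space of $S_\lambda U\otimes S_\mu V$ in
\begin{equation}\label{eq:Hm}
\Sym^m(U\otimes V\otimes\C^2)\otimes\Sym^{|\lambda|-m}U\otimes\Sym^{|\mu|-m}V.
\end{equation}
Negative symmetric powers are zero. The space $H_m$ is a polynomial representation of $\GL_2\C$ of degree $m$. Let $H_{m,p}$ be its weight space of weight $(m-p,p)$. Theorem \ref{thm:Lit} with $W=\C$ gives
\begin{equation}\label{eq:sum}
\gb(\lambda,\mu,(k))=\sum_{2m-p=|\lambda|+|\mu|-k}\dim H_{m,p}.
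\end{equation}

\subsection{Semi-invariants}

Let $Q$ be a finite quiver without oriented cycles. Denote the tail and head of an arrow $a$ by $a^-$ and $a^+$. For a dimension vector $\beta$, set
\[
E_x:=\C^{\beta(x)},\qquad R:=\bigoplus_a\Hom(E_{a^-},E_{a^+}),\qquad G:=\prod_x\GL(E_x).
\]
A \textbf{weight} $\sigma$ assigns an integer to each vertex. Put $\chi_\sigma(g):=\prod_x\det(g_x)^{-\sigma(x)}$ and
\[
\SI(Q,\beta)_\sigma:=\{f\in\C[R]\mid f(gM)=\chi_\sigma(g)f(M)\text{ for all }g\in G,\ M\in R\}.
\]
For a dimension vector $\gamma$, put $\sigma(\gamma):=\sum_x\sigma(x)\gamma(x)$. Write $\gamma\hookrightarrow\beta$ if every $M\in R$ has a subrepresentation of dimension vector $\gamma$.

\begin{theorem}[{\cite[Theorem 3]{DW}}]\label{thm:DW}
$\SI(Q,\beta)_\sigma\ne0$ if and only if $\sigma(\beta)=0$ and $\sigma(\gamma)\le0$ for all $\gamma\hookrightarrow\beta$.
\end{theorem}

A \textbf{grading} of $Q$ assigns an integer $d(a)$ to each arrow. We give the matrix entries of $a$ the degree $d(a)$. The resulting grading of $\C[R]$ is preserved by $G$, so each $\SI(Q,\beta)_\sigma$ is a finite dimensional graded vector space.

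\subsection{The Pieri quiver}

The \textbf{Pieri quiver} $Q_n$ consists of
\[
x_1\to x_2\to\cdots\to x_n\rightrightarrows z_n\to\cdots\to z_2\to z_1,
\]
together with one more vertex $o$ and two arrows $x_n\to o\to z_n$. Let $\beta(x_i)=\beta(z_i)=i$ and $\beta(o)=1$. Give degree $1$ to both arrows at $o$ and to the second of the two parallel arrows. Give degree $0$ to all other arrows. With $\lambda_{n+1}=\mu_{n+1}=0$, define
\begin{equation}\label{eq:sigma}
\sigma(x_i):=\lambda_i-\lambda_{i+1},\qquad\sigma(z_i):=\mu_{i+1}-\mu_i,\qquad\sigma(o):=|\mu|-|\lambda|.
\end{equation}

We also need a variant $Q_n'$. Replace $o$ by two vertices $o',o''$ of dimension $1$, with arrows $x_n\to o'$ and $o''\to z_n$. Call the new dimension vector $\beta'$. Let $\sigma_m$ agree with $\sigma$ on the $x_i$ and $z_i$, and set
\[
\sigma_m(o'):=m-|\lambda|,\qquad\sigma_m(o''):=|\mu|-m.
\]

\begin{lemma}\label{lem:model}
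For $t\in\N$, the degree $k$ part of $\SI(Q_n,\beta)_{t\sigma}$ has dimension $\gb(t\lambda,t\mu,(k))$. Moreover, $\SI(Q_n',\beta')_{\sigma_m}\cong H_m$.
\end{lemma}

\begin{proof}
The weight \eqref{eq:sigma} is linear in $(\lambda,\mu)$, so we may take $t=1$. We treat the two arms as in \cite{DW}. By the Cauchy formula, the arrow $x_i\to x_{i+1}$ contributes
\[
\bigoplus_{\rho^{(i)}}S_{\rho^{(i)}}E_{x_i}\otimes S_{\rho^{(i)}}E_{x_{i+1}}^*
\]
to the coordinate ring. The representation $S_\rho E_{x_i}^*\otimes S_{\rho'}E_{x_i}$ contains $\det^{\sigma(x_i)}$ exactly when $\rho'=\rho+\sigma(x_i)(1^i)$, and then with multiplicity one. This forces $\rho^{(i)}=(\lambda_1-\lambda_{i+1},\ldots,\lambda_i-\lambda_{i+1})$. Hence the first arm, together with the weight at $x_n$, extracts the multiplicity of $S_\lambda U$ from the other arrows, where $U:=E_{x_n}$. Dually, the second arm extracts the multiplicity of $S_\mu V$, where $V:=E_{z_n}^*$.

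The four remaining arrows contribute
\[
\bigoplus_{m,b,c}\Sym^m(U\otimes V\otimes\C^2)\otimes\Sym^bU\otimes\Sym^cV.
\]
Only the terms with $b=|\lambda|-m$ and $c=|\mu|-m$ can contain $S_\lambda U\otimes S_\mu V$. For $Q_n$, all of these have the required weight $c-b=\sigma(o)$ at $o$. So $\SI(Q_n,\beta)_\sigma\cong\bigoplus_mH_m$, and $H_{m,p}$ has degree $p+b+c=|\lambda|+|\mu|-2m+p$. The first claim follows from \eqref{eq:sum}. For $Q_n'$, the weights at $o'$ and $o''$ are $-b$ and $c$, which single out $H_m$.
\end{proof}

\section{Extreme degrees}\label{sec3}

In this section, $Q$ is any graded quiver without oriented cycles.

\begin{theorem}\label{thm:ext}
Suppose $\SI(Q,\beta)_\sigma\ne0$. Let $k_-(t)$ and $k_+(t)$ be the lowest and highest degrees occurring in $\SI(Q,\beta)_{t\sigma}$. Then $k_\pm(t)=tk_\pm(1)$ for all $t\in\N$.
\end{theorem}

The proof combines Theorem \ref{thm:DW} with two ideas from geometric invariant theory. One is G.~Kempf's selection of a unique optimal filtration \cite{Kem}. The other is the extension of invariants from a Levi subgroup along a birational map, as in the reduction rules of Brion, M.~Roth and Ressayre \cite{Bri2,Rot,Res}.

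Replacing $d$ by $-d$ exchanges the two assertions, so we consider only $k_-$. Taking powers of a semi-invariant shows that $k_-(t)\le tk_-(1)$. We must prove the opposite inequality.

\subsection{Admissible heights}

Let $e_{x,i}$ be the standard basis of $E_x$. A \textbf{height} is a family $y=(y_{x,i})$ of real numbers, one for each basis vector. It defines the filtration
\[
F^cE_x:={\rm span}\{e_{x,i}\mid y_{x,i}\ge c\}\qquad(c\in\R).
\]
Let $P_y\subseteq G$ be the parabolic subgroup preserving this filtration. Put
\[
\langle\sigma,y\rangle:=\sum_{x,i}\sigma(x)y_{x,i},\qquad\|y\|^2:=\sum_{x,i}y_{x,i}^2.
\]

Let $\xi_{a,i,j}\in\C[R]$ be the coefficient of $e_{a^+,i}$ in $M_a(e_{a^-,j})$. The \textbf{slack} of this coordinate is
\[
s_y(\xi_{a,i,j}):=d(a)+y_{a^+,i}-y_{a^-,j}.
\]
Let $R_y\subseteq R$ be the subspace on which all coordinates of negative slack vanish. Equivalently, $M\in R_y$ if and only if
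\[
M_a(F^cE_{a^-})\subseteq F^{c-d(a)}E_{a^+}\quad\text{for all $a$ and $c$}.
\]
In that case we say that $M$ is \textbf{compatible} with the filtration. The subspace $R_y$ is $P_y$-stable, so $GR_y$ is closed. Call $y$ \textbf{admissible} if $GR_y=R$.

\begin{lemma}\label{lem:bound}
Let $y$ be a height. A monomial $\prod_\xi\xi^{u_\xi}$ of degree $k$ that occurs in an element of $\SI(Q,\beta)_{t\sigma}$ satisfies
\begin{equation}\label{eq:slack}
\sum_\xi u_\xi\,s_y(\xi)=k-t\langle\sigma,y\rangle.
\end{equation}
If $y$ is admissible, then $t\langle\sigma,y\rangle\le k_-(t)$.
\end{lemma}

\begin{proof}
Consider the action of the diagonal torus of $G$. It shows that, for each basis vector $e_{x,i}$, the total exponent of the coordinates leaving it exceeds that of the coordinates entering it by $t\sigma(x)$. Multiplying by $y_{x,i}$ and summing gives \eqref{eq:slack}.

If $y$ is admissible, a nonzero semi-invariant of degree $k_-(t)$ cannot vanish on $R_y$. It therefore has a monomial involving only coordinates of nonnegative slack. For that monomial, the left side of \eqref{eq:slack} is nonnegative.
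\end{proof}

Call an admissible height \textbf{optimal} if it maximizes $\langle\sigma,y\rangle$ among admissible heights and has the least norm among the maximizers.

\begin{lemma}\label{lem:opt}
An optimal height exists.
\end{lemma}

\begin{proof}
Since $Q$ has no oriented cycles, there is a height that is constant at each vertex and increases by at least $|d(a)|$ along each arrow $a$. It has $R_y=R$, so it is admissible.

The set of admissible heights is the union of the closed polyhedra $\{y\mid S\subseteq R_y\}$, taken over the finitely many coordinate subspaces $S$ with $GS=R$. By Lemma \ref{lem:bound}, the linear function $\langle\sigma,\cdot\rangle$ is bounded above on this union, so it attains a maximum there. The maximizers form a nonempty closed set, which has a point of least norm.
\end{proof}

\subsection{Properties of an optimal height}

Fix an optimal height $y$. Let $E_x^c$ be the span of the $e_{x,i}$ with $y_{x,i}=c$. Define a quiver $\widetilde Q$ as follows.
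\begin{itemize}
\item Its vertices are the pairs $(x,c)$ with $E_x^c\ne0$.
\item Each arrow $a$ of $Q$ gives an arrow $(a^-,c)\to(a^+,c-d(a))$ whenever both ends are vertices.
\end{itemize}
This quiver has no oriented cycles, because $Q$ has none. Put $\widetilde\beta(x,c):=\dim E_x^c$ and $\widetilde\sigma(x,c):=\sigma(x)$.

The representation space $\widetilde R$ of $(\widetilde Q,\widetilde\beta)$ has as coordinates the $\xi$ of slack zero. Passing to the associated graded representation is the coordinate projection ${\rm gr}:R_y\to\widetilde R$. It is equivariant for the projection of $P_y$ onto its Levi subgroup $\widetilde G:=\prod_{x,c}\GL(E_x^c)$.

\begin{lemma}\label{lem:levi}
$\SI(\widetilde Q,\widetilde\beta)_{\widetilde\sigma}\ne0$.
\end{lemma}

\begin{proof}
We check the conditions of Theorem \ref{thm:DW}. First, $\widetilde\sigma(\widetilde\beta)=\sigma(\beta)=0$.

Let $\gamma\hookrightarrow\widetilde\beta$. Mark $\gamma(x,c)$ basis vectors in each $E_x^c$, and obtain $y'$ from $y$ by raising the marked vectors by $\epsilon>0$. For small $\epsilon$, nonzero slacks keep their signs. A zero slack becomes negative exactly when its coordinate goes from a marked vector to an unmarked one.

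Let $M\in R_y$. Then ${\rm gr}(M)$ has a subrepresentation of dimension vector $\gamma$, and some $g\in\widetilde G$ carries it to the span of the marked vectors. By the previous paragraph, $gM\in R_{y'}$. Hence $GR_{y'}\supseteq GR_y=R$, so $y'$ is admissible. Since
\[
\langle\sigma,y'\rangle=\langle\sigma,y\rangle+\epsilon\,\widetilde\sigma(\gamma),
\]
the maximality of $\langle\sigma,y\rangle$ gives $\widetilde\sigma(\gamma)\le0$.
\end{proof}

Consider the vector bundle
\[
Z:=\{(gP_y,M)\in G/P_y\times R\mid g^{-1}M\in R_y\}
\]
over $G/P_y$, and let $\eta:Z\to R$ be the second projection.

\begin{lemma}\label{lem:bir}
The map $\eta$ is proper and birational.
\end{lemma}

\begin{proof}
It is proper because $G/P_y$ is projective, and surjective because $y$ is admissible. As $Z$ is irreducible and we work over $\C$, it remains to show that a general fiber is one point.

Only finitely many subspaces have the form $R_{y'}$. So the complement $\Omega$ of the union of the sets $GR_{y'}$, over all non-admissible $y'$, is open and dense in $R$.

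Suppose $M\in\Omega$ has two preimages. Then $M$ is compatible with two distinct filtrations, both $G$-conjugate to the filtration of $y$. Any two flags in a vector space have a common adapted basis. After translating $M$ by an element of $G$, we therefore have $M\in R_{y^1}\cap R_{y^2}$, where $y^1\ne y^2$ are obtained from $y$ by permuting the entries at each vertex.

Put $y':=(y^1+y^2)/2$. Slacks are affine functions of the height, so $M\in R_{y'}$. Since $M\in\Omega$, the height $y'$ is admissible. But $\langle\sigma,y'\rangle=\langle\sigma,y\rangle$ and $\|y'\|<\|y\|$, which contradicts optimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
By Lemma \ref{lem:levi}, choose a nonzero $f_0\in\SI(\widetilde Q,\widetilde\beta)_{\widetilde\sigma}$. The function $f_1:=f_0\circ{\rm gr}$ on $R_y$ satisfies $f_1(hM)=\chi_\sigma(h)f_1(M)$ for $h\in P_y$. Hence
\[
(gP_y,M)\longmapsto\chi_\sigma(g)f_1(g^{-1}M)
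\]
is a well-defined regular function on $Z$, and it transforms under $G$ by $\chi_\sigma$. By Lemma \ref{lem:bir} and the normality of $R$, we have $\eta_*\mathcal O_Z=\mathcal O_R$. So this function descends to an element $f\in\SI(Q,\beta)_\sigma$ with $f|_{R_y}=f_1$.

Every monomial of $f_1$ occurs in $f$ and involves only coordinates of slack zero. By \eqref{eq:slack}, it has degree $\langle\sigma,y\rangle$. Together with Lemma \ref{lem:bound}, this gives
\[
tk_-(1)\le t\langle\sigma,y\rangle\le k_-(t).\qedhere
\]
\end{proof}

\section{Intermediate degrees}\label{sec4}

For a general graded quiver there can be gaps between the extreme degrees. An example is given by two parallel arrows of degrees $0$ and $2$ between one-dimensional spaces. In this section, we show that the Pieri quiver has no gaps.

\subsection{Absence of gaps}

\begin{lemma}\label{lem:interval}
For $\lambda,\mu\in\Parn$, the set $\{k\mid\gb(\lambda,\mu,(k))>0\}$ is a nonempty interval of integers.
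\end{lemma}

\begin{proof}
For $H_m\ne0$, put $I_m:=\{2m-p\mid H_{m,p}\ne0\}$. By \eqref{eq:sum}, the set in question is a reflection of $\bigcup_mI_m$.

The weight $\sigma_m$ is an affine function of $m$, and the conditions of Theorem \ref{thm:DW} are linear in the weight. So Lemma \ref{lem:model} shows that $\{m\mid H_m\ne0\}$ is an interval of integers.

Suppose $H_m\ne0$. Each irreducible summand of this $\GL_2\C$-module has a highest weight $(m-j,j)$ with $0\le j\le m/2$, and its weights are the $(m-p,p)$ with $j\le p\le m-j$. Thus the $p$ with $H_{m,p}\ne0$ form an interval containing $\lfloor m/2\rfloor$ and $\lceil m/2\rceil$. It follows that $I_m$ is an interval containing $\lfloor3m/2\rfloor$ and $\lceil3m/2\rceil$. For both parities of $m$,
\[
\left\lfloor\frac{3(m+1)}2\right\rfloor=\left\lceil\frac{3m}2\right\rceil+1.
\]
Hence $I_m\cup I_{m+1}$ is an interval whenever $H_m$ and $H_{m+1}$ are nonzero. Therefore $\bigcup_mI_m$ is an interval.

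This interval is nonempty exactly when $\SI(Q_n,\beta)_\sigma\ne0$. If that space is zero, then so is $\SI(Q_n,\beta)_{t\sigma}$ for every $t\in\N$, by Theorem \ref{thm:DW}. This does happen, for instance when $\lambda=(1,1)$ and $\mu=\emptyset$. We call such a pair \textbf{null}. For a null pair the interval is empty, so the word ``nonempty'' in the lemma applies only to the other pairs.
\end{proof}

In the same way, the condition $k_-\le k_+$ in Theorem \ref{thm:main} is asserted only for pairs that are not null. For a null pair, the displayed equivalence of that theorem holds with $k_-=1$ and $k_+=0$.

\begin{example}
Let $\lambda=(2)$ and $\mu=(1,1)$. Then $H_0=0$, $H_1=\C^2$ and $H_2=\bigwedge^2\C^2$. So $I_1=\{1,2\}$ and $I_2=\{3\}$, and $\gb(\lambda,\mu,(k))>0$ exactly for $k=1,2,3$.
\end{example}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
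If $(\lambda,\mu)$ is null, then $\gb(t\lambda,t\mu,(k))=0$ for all $t$ and $k$, and there is nothing more to prove.

Otherwise, let $k_-\le k_+$ be the extreme degrees of $\SI(Q_n,\beta)_\sigma$. By Theorem \ref{thm:ext} and Lemma \ref{lem:model}, the least and greatest $k$ with $\gb(t\lambda,t\mu,(k))>0$ are $tk_-$ and $tk_+$. By Lemma \ref{lem:interval}, applied to $(t\lambda,t\mu)$, every integer between them also occurs.

Finally, if $\gb(t\lambda,t\mu,(tk))>0$, then $tk_-\le tk\le tk_+$. So $k_-\le k\le k_+$, and $\gb(\lambda,\mu,(k))>0$. The coefficient $\gb$ is symmetric in its three arguments, so the position of the one-row partition is irrelevant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
Apply the Cauchy formula and Pieri's rule to \eqref{eq:Hm} and \eqref{eq:sum}. They show that $\gb(\lambda,\mu,(k))>0$ if and only if there are $A,B,\gamma,\pi\in\Parn$ such that:
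\begin{itemize}
\item $\lambda_i\ge A_i\ge\lambda_{i+1}$ and $\mu_i\ge B_i\ge\mu_{i+1}$ for all $i$;
\item $c_{\gamma,\pi}^{A}>0$ and $c_{\gamma,\pi}^{B}>0$;
\item $2|\gamma|+|\pi|=|\lambda|+|\mu|-k$.
\end{itemize}
Replace the second condition by the existence of two integral hives with these boundaries \cite{KT}. The result is a system of $O(n^2)$ linear equations and inequalities in $O(n^2)$ unknowns. Its coefficients are bounded integers, and its right-hand side is linear in $(\lambda,\mu,k)$.

If the system has a real solution, it has a rational one. Clearing denominators gives $\gb(t\lambda,t\mu,(tk))>0$ for some $t$, and hence $\gb(\lambda,\mu,(k))>0$ by Theorem \ref{thm:main}. So positivity is equivalent to real feasibility. The algorithm of \'E.~Tardos \cite{Tar} decides this in strongly polynomial time.
\end{proof}

\section{The Newell-Littlewood cone}\label{sec5}

In this section, we prove Theorem \ref{thm:NL}. For a Schur-positive symmetric function $F$, write $\lambda\prec F$ if $s_\lambda$ occurs in $F$.

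In Theorem \ref{thm:Lit}, the terms of degree zero in $U\otimes V\otimes W$ contribute $N_{\lambda,\mu,\nu}$. Thus
\begin{equation}\label{eq:even}
\gb(\lambda,\mu,\nu)\ge N_{\lambda,\mu,\nu}.
\end{equation}
The terms of degree one show that $\gb(\lambda,\mu,\nu)>0$ whenever there are partitions $\alpha,\beta,\gamma$ with
\begin{equation}\label{eq:odd}
\lambda\prec s_\beta s_\gamma s_1,\qquad\mu\prec s_\gamma s_\alpha s_1,\qquad\nu\prec s_\alpha s_\beta s_1.
\end{equation}

\begin{lemma}\label{lem:box}
Let $(\lambda,\mu,\nu)\in(\Parn)^3$ lie in $\NLsat$. Suppose that
\[
\lambda\prec s_\beta s_\gamma s_1,\qquad\mu\prec s_\gamma s_\alpha,\qquad\nu\prec s_\alpha s_\beta.
\]
Then $\gb(\lambda,\mu,\nu)>0$.
\end{lemma}

\begin{proof}
On $\NLsat$ we have $|\lambda|\le|\mu|+|\nu|$. Hence $2|\alpha|=|\mu|+|\nu|-|\lambda|+1>0$. Remove a corner box of $\alpha$ to obtain $\alpha^-$. Since $\alpha\prec s_{\alpha^-}s_1$, the triple $(\alpha^-,\beta,\gamma)$ satisfies \eqref{eq:odd}.
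\end{proof}

\begin{lemma}\label{lem:row}
If $c_{\beta,\gamma}^{\rho}>0$, then $e:=\beta_1+\gamma_1-\rho_1$ is nonnegative and $\overline\rho\prec s_{\overline\beta}\,s_{\overline\gamma}\,s_{(e)}$.
\end{lemma}

\begin{proof}
Take a Littlewood-Richardson tableau of shape $\rho/\beta$ and content $\gamma$. Its first row contains only $1$'s, so exactly $e$ of the $1$'s lie below that row. Delete the first row. The remaining $1$'s form a horizontal strip $\tau/\overline\beta$ of size $e$. The other entries, each lowered by one, form a Littlewood-Richardson tableau of shape $\overline\rho/\tau$ and content $\overline\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NL}]
If $|\lambda|+|\mu|+|\nu|$ is even, combine Theorem \ref{thm:Min} with \eqref{eq:even}. Assume that it is odd. Choose $t\in\N$ with $N_{t\lambda,t\mu,t\nu}>0$; then $t$ is even. Choose an integer $L>\max(\lambda_1,\mu_1,\nu_1)$, and adjoin first rows:
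\[
\widehat\lambda:=(2L-1,\lambda),\qquad\widehat\mu:=(L,\mu),\qquad\widehat\nu:=(L,\nu).
\]
The one-row triple $(t(2L-1)),(tL),(tL)$ has a positive Newell-Littlewood number, as shown by $\alpha=(t/2)$ and $\beta=\gamma=(tL-t/2)$. Positivity of Littlewood-Richardson coefficients is preserved by adding triples. By conjugation, it is also preserved by taking unions of parts. Therefore $N_{t\widehat\lambda,t\widehat\mu,t\widehat\nu}>0$.

The new triple has even total size. So Theorem \ref{thm:Min} provides partitions $\alpha,\beta,\gamma$ with
\[
c_{\beta,\gamma}^{\widehat\lambda}\,c_{\gamma,\alpha}^{\widehat\mu}\,c_{\alpha,\beta}^{\widehat\nu}>0.
\]
The three integers
\[
e:=\beta_1+\gamma_1-(2L-1),\qquad e':=L-\gamma_1,\qquad e'':=L-\beta_1
\]
are nonnegative and have sum $1$. In particular $\gamma_1\ge L-1\ge\mu_1$, so the first row of $\widehat\mu/\gamma$ shares no column with the other rows. The same holds for $\widehat\nu/\beta$. Together with Lemma \ref{lem:row}, this gives
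\[
\lambda\prec s_{\overline\beta}\,s_{\overline\gamma}\,s_{(e)},\qquad
\alpha\prec s_{\mu/\overline\gamma}\,s_{(e')},\qquad
\alpha\prec s_{\nu/\overline\beta}\,s_{(e'')}.
\]

(Case 1) $e=1$. Then Lemma \ref{lem:box} applies to $(\alpha,\overline\beta,\overline\gamma)$.

(Case 2) $e'=1$. Then $\mu\prec s_{\overline\gamma}\,s_{\alpha^-}$ for some $\alpha^-$ obtained from $\alpha$ by removing a box. Also $\lambda\prec s_{\overline\beta}\,s_{\overline\gamma}$ and $\nu\prec s_{\alpha^-}s_{\overline\beta}\,s_1$. So Lemma \ref{lem:box} applies with the roles of $\lambda$ and $\nu$ exchanged.

(Case 3) $e''=1$. This is Case 2 with $\mu$ and $\nu$ exchanged.

In every case $\gb(\lambda,\mu,\nu)>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BO} C.~Ballantine and R.~Orellana, \emph{A combinatorial interpretation for the coefficients in the Kronecker product $s_{(n-p,p)}*s_\lambda$}, S\'em. Lothar. Combin. 54A (2006).

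\bibitem{BOR1} E.~Briand, R.~Orellana and M.~Rosas, \emph{Reduced Kronecker coefficients and counter-examples to Mulmuley's strong saturation conjecture SH}, Comput. Complexity 18 (2009), 577--600.

\bibitem{BOR2} E.~Briand, R.~Orellana and M.~Rosas, \emph{The stability of the Kronecker product of Schur functions}, J. Algebra 331 (2011), 11--27.

\bibitem{Bri} M.~Brion, \emph{Stable properties of plethysm: on two conjectures of Foulkes}, Manuscripta Math. 80 (1993), 347--371.

\bibitem{Bri2} M.~Brion, \emph{On the general faces of the moment polytope}, Int. Math. Res. Not. (1999), 185--201.

\bibitem{DM} J.~A.~De Loera and T.~B.~McAllister, \emph{On the computation of Clebsch-Gordan coefficients and the dilation effect}, Experiment. Math. 15 (2006), 7--19.

\bibitem{DW} H.~Derksen and J.~Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood-Richardson coefficients}, J. Amer. Math. Soc. 13 (2000), 467--479.

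\bibitem{GORY} S.~Gao, G.~Orelowitz, N.~Ressayre and A.~Yong, \emph{Newell-Littlewood numbers III: eigencones and GIT-semigroups}, arXiv:2107.03152.

\bibitem{GOY} S.~Gao, G.~Orelowitz and A.~Yong, \emph{Newell-Littlewood numbers}, Trans. Amer. Math. Soc. 374 (2021), 6331--6366.

\bibitem{IP} C.~Ikenmeyer and G.~Panova, \emph{All Kronecker coefficients are reduced Kronecker coefficients}, Forum Math. Pi 12 (2024).

\bibitem{KM} M.~Kapovich and J.~J.~Millson, \emph{Structure of the tensor product semigroup}, Asian J. Math. 10 (2006), 493--540.

\bibitem{Kem} G.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978), 299--316.

\bibitem{Kir} A.~N.~Kirillov, \emph{An invitation to the generalized saturation conjecture}, Publ. Res. Inst. Math. Sci. 40 (2004), 1147--1239.

\bibitem{Kly} A.~Klyachko, \emph{Quantum marginal problem and representations of the symmetric group}, arXiv:quant-ph/0409113.

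\bibitem{KT} A.~Knutson and T.~Tao, \emph{The honeycomb model of $\GL_n(\C)$ tensor products I: proof of the saturation conjecture}, J. Amer. Math. Soc. 12 (1999), 1055--1090.

\bibitem{Lit} D.~E.~Littlewood, \emph{Products and plethysms of characters with orthogonal, symplectic and symmetric groups}, Canad. J. Math. 10 (1958), 17--32.

\bibitem{Min} J.~Min, \emph{Proof of the Newell-Littlewood saturation conjecture}, arXiv:2409.00233.

\bibitem{MNS} K.~Mulmuley, H.~Narayanan and M.~Sohoni, \emph{Geometric complexity theory III: on deciding nonvanishing of a Littlewood-Richardson coefficient}, J. Algebraic Combin. 36 (2012), 103--110.

\bibitem{Mur} F.~D.~Murnaghan, \emph{The analysis of the Kronecker product of irreducible representations of the symmetric group}, Amer. J. Math. 60 (1938), 761--784.

\bibitem{OAI} OpenAI, \emph{Tensor saturation for even spin groups}, preprint, September 2026, github.com/openai/math.

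\bibitem{PP} I.~Pak and G.~Panova, \emph{Breaking down the reduced Kronecker coefficients}, C. R. Math. Acad. Sci. Paris 358 (2020), 463--468.

\bibitem{Res} N.~Ressayre, \emph{Reductions for branching coefficients}, J. Lie Theory 31 (2021), 885--896.

\bibitem{Rot} M.~Roth, \emph{Reduction rules for Littlewood-Richardson coefficients}, Int. Math. Res. Not. (2011), 4105--4134.

\bibitem{Tar} \'E.~Tardos, \emph{A strongly polynomial algorithm to solve combinatorial linear programs}, Oper. Res. 34 (1986), 250--256.

\end{thebibliography}

\end{document}
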